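\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\FFF}{\mathcal F}
\newcommand{\HHH}{\mathcal H}
\newcommand{\LLL}{\mathcal L}
\newcommand{\PPP}{\mathcal P}
\newcommand{\XXX}{\mathcal X}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}

\title[The quartic surface with $56$ lines]{An elementary proof of the theorem of Shimada and Shioda on a quartic surface with $56$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada and Shioda found by computer the equation of a smooth quartic surface that has $56$ lines and is isomorphic to the Fermat quartic.
We prove their main results by hand, including those in positive characteristic and the count of $384$ polarizations.
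The key is that the equation is a quadratic form in the squares of four linear forms.
\end{abstract}

\maketitle

\section{Introduction}
Let $X_{48}$ be the complex Fermat quartic
$$
x_1^4+x_2^4+x_3^4+x_4^4=0,
$$
let $X$ be its underlying $K3$ surface, and let $h_{48}$ be the class of a plane section in the N\'eron--Severi lattice $S_X$.
Shimada and Shioda~\cite{SS} constructed a second smooth quartic model of $X$, on which there are $56$ lines instead of $48$.
The purpose of this paper is to give a short proof of their results that needs no computer.

The second model first appeared, as a lattice, in the classification of quartics with more than $52$ lines by Degtyarev, Itenberg and Sert\"oz~\cite{DIS}.
In~\cite{SS} it is located by a machine search through $48264$ vectors of $S_X$.
Its lines and automorphisms are then found by further lattice computations and the Torelli theorem, and its reductions are handled by Gr\"obner bases over the $8$th cyclotomic field.
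Later Degtyarev~\cite{D} determined all smooth quartic models of $X$ by means of the Niemeier lattices.
Oguiso~\cite{O} proved that the graph of the isomorphism of~\cite{SS} is cut out by four bilinear equations, and Veniani~\cite{V} obtained such equations, taking that isomorphism as given.

We prove the following two theorems of~\cite{SS} in full.
Put $\zeta:=\exp(2\pi\sqrt{-1}/8)$.
The residue field of a prime $P$ of $\Z[\zeta]$ is written $\kappa_P$.

\begin{theorem}\label{thm:384}
There are exactly $384$ very ample classes $h\in S_X$ with $\intf{h,h}=4$ and $\intf{h,h_{48}}=6$.
Each of them embeds $X$ as a quartic with exactly $56$ lines.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $X_{56}$ be the quartic $\Psi=0$, where $A:=-1-2\zeta-2\zeta^3$, $B:=3+A$ and
\begin{multline*}
\Psi:=y_1^3y_2+y_1y_2^3+y_3^3y_4+y_3y_4^3\\
+(y_1y_4+y_2y_3)\bigl(A(y_1y_3+y_2y_4)+B(y_1y_2-y_3y_4)\bigr).
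\end{multline*}
Let $P$ be any prime of $\Z[\zeta]$ of residue characteristic $>3$.

{\rm (1)} The surfaces $X_{56}\otimes\C$ and $X_{56}\otimes\bar\kappa_P$ are smooth and have exactly $56$ lines each.
These lines are defined over $\Q(\zeta)$ and over $\kappa_P$, respectively.
Each of the two surfaces has exactly $64$ projective automorphisms.

{\rm (2)} There is an isomorphism $X_{48}\to X_{56}$ over $\Q(\zeta)$ under which the plane section pulls back to a class $h_{56}$ with $\intf{h_{48},h_{56}}=6$.
It reduces to an isomorphism $X_{48}\otimes\bar\kappa_P\to X_{56}\otimes\bar\kappa_P$ for every such $P$.
\end{theorem}

In~\cite{SS} the number of automorphisms is stated only over $\C$.

Our main observation is that $X_{56}$ is projectively equivalent to
$$
z_1^4+z_2^4+z_3^4+z_4^4+(2+\sqrt{-2})\,(z_1^2z_2^2+z_2^2z_3^2+z_3^2z_4^2-z_4^2z_1^2)=0.
$$
This surface is a cover of degree $8$ of a quadric.
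Its lines lie over six lines and four conics, so that $56=4\cdot6+8\cdot4$, and these ten curves are found by linear algebra in all characteristics $\ne2,3$ at once.
The automorphisms can be read off from the second derivatives of the equation.
For the isomorphism we use bilinear equations, as in~\cite{O,V}, but we verify them directly by expanding two determinants.
Theorem~\ref{thm:384} comes down to writing $40$ as a sum of squares under a few constraints.
From the theory of $K3$ surfaces we need only that $S_X$ is a lattice of rank at most $20$, and that a line on a smooth quartic has self-intersection $-2$.

Section~\ref{sec:prelim} contains two general lemmas.
In Section~\ref{sec:Fermat} we construct an orthogonal basis of $S_X\otimes\Q$ and bound the number of polarizations.
In Section~\ref{sec:X56} we study $X_{56}$, construct the isomorphism, and prove Theorem~\ref{thm:384}.
The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:red}.
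All it takes from Section~\ref{sec:Fermat} is the well-known fact (see~\cite{SSL}) that the lines of $X_{48}$ span $S_X\otimes\Q$.

\section{Preliminaries on quartic surfaces}\label{sec:prelim}
The words \emph{vertex} and \emph{edge} refer to the coordinate tetrahedron of $\P^3$.
A smooth conic is \emph{tangent} to a plane if it meets the plane in exactly one point.

\begin{lemma}\label{lem:even}
Let $G$ be a symmetric $4\times4$ matrix over an algebraically closed field of characteristic $\ne2$, all of whose principal minors are non-zero, and put $Q(Z):=Z^TGZ$.
Then the quartic $Y\colon Q(z_1^2,\dots,z_4^2)=0$ is smooth.
It contains exactly $4n_1+8n_2$ lines, where $n_1$ is the number of lines on the quadric $Q=0$ that meet two opposite edges, and $n_2$ is the number of smooth conics on this quadric that are tangent to the four coordinate planes.
\end{lemma}

\begin{proof}
Let $\pi$ be the map $Z_j=z_j^2$.
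At a singular point of $Y$ we have $z_j(GZ)_j=0$ for all $j$, so the principal minor indexed by the non-zero coordinates vanishes.
Hence $Y$ is smooth.
For the same reason its sections by the coordinate planes are smooth, and so contain no line.
No vertex lies on $Y$ or on the quadric.

Let $\ell\subset Y$ be a line.
By what we have just seen, the coordinates restrict to non-zero linear forms on $\ell$, no three of which are proportional.
There are two cases.

Suppose that the forms fall into two proportional pairs.
Then $\pi(\ell)$ is a line meeting two opposite edges.
Conversely, such a line on the quadric is given, up to numbering, by $Z_1=\alpha Z_2$, $Z_3=\beta Z_4$ with $\alpha\beta\ne0$, and its preimage consists of four lines.

Otherwise three of the forms are pairwise non-proportional, so their squares span the binary quadratic forms.
Then $\pi$ maps $\ell$ isomorphically onto a smooth conic tangent to the coordinate planes.
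Conversely, such a conic has a parametrization $(l_1^2:\dots:l_4^2)$ with non-zero linear forms $l_j$.
Its preimage consists of the eight lines $(l_1:\pm l_2:\pm l_3:\pm l_4)$, which are distinct because $\pi$ is injective on each of them.
\end{proof}

The next construction goes back to Cayley~\cite{C}; see also~\cite{O}.

\begin{lemma}\label{lem:det}
Let $M(x)$ and $N(y)$ be $4\times4$ matrices of linear forms over a ring $R$ such that $M(x)\,y=N(y)\,x$.
Suppose that $\det M=0$ and $\det N=0$ define smooth families of surfaces in $\P^3_R$.
Then $M(x)\,y=0$ is the graph of an isomorphism between these two $R$-schemes.
On each geometric fiber, the two plane classes have intersection number $6$.
\end{lemma}

\begin{proof}
Let $W\subset\P^3_R\times\P^3_R$ be defined by $M(x)\,y=0$.
Multiplying by the adjugate matrix, we see that $\det M$ vanishes on $W$.
The partial derivatives of $\det M$ are linear combinations of the $3\times3$ minors of $M$, so near each point of $\det M=0$ one of these minors is invertible.
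Cramer's rule then gives an inverse of the projection $W\to\{\det M=0\}$.
The same argument applies to $N$.
Finally, each fiber of $W$ is a complete intersection of four divisors of bidegree $(1,1)$, and the hyperplane classes of the two factors satisfy $H_1H_2(H_1+H_2)^4=6$.
\end{proof}

\section{The Fermat quartic $X_{48}$}\label{sec:Fermat}
In this section we work over $\C$, and write $H:=h_{48}$ and $i:=\zeta^2$.

\subsection{An orthogonal basis}
The lines of $X_{48}$ were studied by Segre~\cite{Se}.
We arrange them as follows.
For $n\in\Z/6\Z$, let $[n]\in\{2,3,4\}$ be congruent to $n$ modulo $3$.
The \emph{family} $\FFF_n=\FFF_{n+3}$ consists of the $16$ lines
$$
x_1=\alpha\,x_{[n+2]},\qquad x_{[n]}=\beta\,x_{[n+1]}\qquad(\alpha^4=\beta^4=-1).
$$
We view it as a $4\times4$ array with rows indexed by $\alpha$ and columns by $\beta$.
Each row and each column is a plane section, and two lines of the family meet exactly when they share a row or a column.
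The \emph{twin} of $\ell=(\alpha,\beta)$ is $\ell^*:=(-\alpha,-\beta)$, and the four lines $(\pm\alpha,\pm\beta)$ form a \emph{block}.

Put $t_n:=x_1x_{[n]}/(x_{[n+1]}x_{[n+2]})$.
On the line $(\alpha,\beta)$ of $\FFF_n$ we have $t_n=\alpha\beta$ and $t_{n+1}=\alpha/\beta$.
Let $\omega_n$ be $1$ for even $n$ and $i$ for odd $n$.
For signs $\sigma,\tau$, the conditions $t_n=\sigma\omega_n$ and $t_{n+1}=\tau\omega_{n+1}$ single out one pair of twins in $\FFF_n$.
We denote this pair, and also the sum of its two classes, by $T_n^{\sigma\tau}$.
Let $\LLL_n$ be the union of these four pairs.
It consists of two blocks, distinguished by the product $\sigma\tau$, which share no row or column, and we have $\FFF_n=\LLL_n\sqcup\LLL_{n+3}$.

The two blocks of $\LLL_n$ have the same class $E_n$, because either of them, together with a given block of $\LLL_{n+3}$, fills two rows or two columns.
Hence $F_n:=T_n^{+\tau}-T_n^{-\tau}$ is independent of $\tau$, and $T_n^{\sigma+}-T_n^{\sigma-}$ is independent of $\sigma$.
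The quadric $t_n=\sigma\omega_n$ cuts out eight lines, so that
\begin{equation}\label{eq:quadric}
T_{n-1}^{+\sigma}+T_{n-1}^{-\sigma}+T_n^{\sigma+}+T_n^{\sigma-}=2H.
\end{equation}
Adding these relations for $\sigma=\pm$ gives $E_n=H+(-1)^nE$, where $E:=E_0-H$.
Subtracting them gives $T_{n-1}^{\sigma+}-T_{n-1}^{\sigma-}=-F_n$.
Therefore
\begin{equation}\label{eq:T}
2\,T_n^{\sigma\tau}=H+(-1)^nE+\sigma F_n-\tau F_{n+1}.
\end{equation}

\begin{lemma}\label{lem:basis}
From each of the three families choose one of its halves $\LLL_n$, $\LLL_{n+3}$, and form the class $\ell-\ell^*$ for each of the twelve pairs of twins in the chosen halves.
These classes, together with $H,E,F_0,\dots,F_5$, are an orthogonal basis of $S_X\otimes\Q$.
The squares of $\ell-\ell^*$, $H$, $E$, $F_n$ are $-4$, $4$, $-4$, $-8$, respectively.
\end{lemma}

\begin{proof}
The intersection number of a pair of twins in $\LLL_n$ is $-4$ with itself, $4$ with the other pair of its block, $0$ with the remaining pairs of $\LLL_n$, and $2$ with every pair of $\LLL_{n+3}$.
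It follows that $\intf{E_n,E_n}=0$, that $\intf{F_n,F_n}=-8$, and that $F_n$ is orthogonal to $H,E_n,F_{n+1},F_{n+3},F_{n+4}$.
As $\intf{H,E_n}=4$, this settles the classes $H,E,F_0,\dots,F_5$.

Let $\ell\in\LLL_n$.
The array shows that $\ell-\ell^*$ has square $-4$, and is orthogonal to $m+m^*$ for $m\in\FFF_n$ and to $m-m^*$ for $m\in\LLL_n\setminus\{\ell,\ell^*\}$.
It is also orthogonal to every line $m$ of another family $\FFF_j$, because changing the signs of $x_1$ and $x_{[j+2]}$ preserves $m$ and exchanges $\ell$ with $\ell^*$.
Thus our $20$ classes are pairwise orthogonal.
They form a basis since $S_X$ has rank at most $20$.
\end{proof}

\subsection{Polarizations}
Let $\HHH$ be the set of very ample classes $h$ with $\intf{h,h}=4$ and $\intf{h,H}=6$.
Let $\Gamma$ be the group of projective automorphisms of $X_{48}$ generated by the cyclic permutation of $x_2,x_3,x_4$ and the diagonal matrices whose entries are powers of $i$.

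\begin{proposition}\label{prop:bound}
We have $|\HHH|\le384$, and every $\Gamma$-orbit in $\HHH$ has at least $192$ elements.
\end{proposition}

\begin{proof}
Let $h\in\HHH$ and $D:=h-H$, so that $\intf{D,D}=-4$ and $\intf{D,H}=2$.
The \emph{weight} of a class is its intersection number with $D$.
Since $h$ is ample, lines have weight $\ge0$.
Each row and each column has weight $2$.
We call a line \emph{heavy} if it has weight $2$.
Two heavy lines are disjoint, since otherwise the residual conic in their plane would have degree $6-3-3=0$ with respect to $h$.

Let $e$ and $f_n$ be the weights of $E$ and $F_n$, and let $w_n$ be the sum of $\intf{D,\ell-\ell^*}^2$ over the four pairs of twins in $\LLL_n$.
Computing $\intf{D,D}$ in the bases of Lemma~\ref{lem:basis}, we obtain $w_n=w_{n+3}$ and
\begin{equation}\label{eq:40}
2e^2+(f_0^2+\dots+f_5^2)+2(w_0+w_1+w_2)=40.
\end{equation}
By~\eqref{eq:T} we also have
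$$
|f_n|+|f_{n+1}|\le2+(-1)^ne,\qquad f_n+f_{n+1}\equiv e\pmod2.
$$

\emph{Step 1: $e=0$.}
Modulo $2$, the number $w_n$ is the total weight $2\intf{D,E_n}$ of $\LLL_n$, so it is even.
Hence $2e^2+\sum f_n^2$ is divisible by $4$.
If $e$ were odd, exactly three of the $f_n$ would be odd, which is impossible.
So $e$ is even and the six $f_n$ have the same parity, which must be even.
If $e=\pm2$, then every second $\LLL_n$ has weight $0$, so all $f_n$ and $w_n$ vanish, contrary to~\eqref{eq:40}.
Thus $e=0$, each $f_n$ is $0$ or $\pm2$, and no two consecutive $f_n$ are non-zero.

\emph{Step 2: the heavy lines.}
If $f_n=f_{n+1}=0$, then by~\eqref{eq:T} each pair of twins in $\LLL_n$ has weight $1$, so $\LLL_n$ has no heavy line and $w_n=4$.
Otherwise we call $\LLL_n$ \emph{special}.
Then each of its blocks has one pair of weight $2$, determined by $f_n,f_{n+1}$, and one pair of weight $0$.
So $w_n$ is four times the number of heavy lines in $\LLL_n$.

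Call a family special if both of its halves are special.
Suppose that a block of a special family contains a heavy line $\ell$.
In the block with the same rows, the pair of weight $2$ has one member in the row of $\ell$.
That member has weight $0$, so its twin is heavy.
The same holds for columns.
Hence a special family has either no heavy line or four of them, and given the $f_n$, any one of the four determines the others.
In particular $w_n\in\{0,8\}$ if $\FFF_n$ is special, and $w_n=4$ if it is not.

Now~\eqref{eq:40} modulo $8$ shows that the number of non-zero $f_n$ is even, hence $0$ or $2$.
If it were $0$, the left side of~\eqref{eq:40} would be $24$.
So it is $2$, and $w_0+w_1+w_2=16$.
If the non-zero terms were $f_n$ and $f_{n+3}$, exactly two families would be special, and $w_0+w_1+w_2$ would be $4$ modulo $8$.
Therefore they are $f_{n-1}$ and $f_{n+1}$ for some $n$.
Then $\LLL_{n-1}$ and $\LLL_n$ are special, $\FFF_{n+1}$ is the only special family, and $(w_{n-1},w_n,w_{n+1})=(4,4,8)$.
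So the heavy lines are one line $m\in\LLL_{n-1}$, one line $m'\in\LLL_n$, and four lines of $\FFF_{n+1}$.

\emph{Step 3: counting.}
The pair $\{m,m'\}$ determines $n$ and, by~\eqref{eq:T}, the numbers $f_{n-1}$ and $f_{n+1}$.
It determines the weights of the classes $\ell-\ell^*$ in $\LLL_{n-1}$ and $\LLL_n$, and it leaves at most two choices for the set of heavy lines in $\FFF_{n+1}$.
By Lemma~\ref{lem:basis}, at most two elements of $\HHH$ give the same pair.

Intersecting~\eqref{eq:quadric} with one of its lines, we see that each of its four lines from $\LLL_{n-1}$ meets each of its four lines from $\LLL_n$.
As $m$ and $m'$ are disjoint, $t_n$ takes opposite values on them.
Let $\PPP$ be the set of all pairs consisting, for some $n$, of a line of $\FFF_{n-1}$ and a line of $\FFF_n$ with opposite values of $t_n$.
Then $|\PPP|=3\cdot16\cdot4=192$, and we have constructed a $\Gamma$-equivariant map $\HHH\to\PPP$ whose fibers have at most two elements.

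It remains to see that $\Gamma$ is transitive on $\PPP$.
It permutes the three families cyclically, and the diagonal matrices are transitive on $\FFF_0$.
The matrix $\operatorname{diag}(1,1,i,i)$ preserves each line of $\FFF_0$, and permutes cyclically the four lines of $\FFF_1$ with a given value of $t_1=x_1x_4/(x_2x_3)$.
\end{proof}

\section{The quartic $X_{56}$}\label{sec:X56}
Let $R:=\Z[\zeta,1/6]$, and let $\XXX_{48},\XXX_{56}\subset\P^3_R$ be defined by the Fermat equation and by $\Psi=0$.
We put $i:=\zeta^2$, $\sqrt2:=\zeta-\zeta^3$, and
$$
s:=\zeta+\zeta^3,\quad a:=1-s,\quad b:=1+s,\quad c:=sa=2+s,\quad \varepsilon:=1+\sqrt2.
$$
These elements are units of $R$, and they satisfy
\begin{equation}\label{eq:const}
s^2=a^2+b^2=-2,\quad ab=3,\quad 1-b^2=2a=B,\quad 1+A=-2s,\quad \varepsilon^2=2\varepsilon+1.
\end{equation}
Throughout this section, $k$ is an algebraically closed field with a homomorphism $R\to k$.

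\subsection{Changes of coordinates}
For $\xi=(\xi_1,\xi_2)$ and $\eta=(\eta_1,\eta_2)$, we write $[\xi,\eta]:=\xi_1\eta_2-\xi_2\eta_1$ and $\xi\cdot\eta:=\xi_1\eta_1+\xi_2\eta_2$.
We define two quartic forms in four variables:
\begin{align*}
\Phi&:=\varphi(u)-\varphi(v)-3\,[u,v]\,(u\cdot v),&\varphi(u)&:=u_1u_2(u_1^2-u_2^2),\\
\Theta&:=\theta(\xi)-\theta(\eta)+a\,[\xi,\eta]\,(\xi\cdot\eta),&\theta(\xi)&:=\xi_1\xi_2(\xi_1+b\xi_2)(\xi_2-b\xi_1).
\end{align*}
We also put
$$
Q:=Z_1^2+Z_2^2+Z_3^2+Z_4^2+c\,(Z_1Z_2+Z_2Z_3+Z_3Z_4-Z_4Z_1).
$$

\begin{lemma}\label{lem:coord}
{\rm (1)} The scheme $\XXX_{48}$ is projectively equivalent over $R$ to $\Phi=0$.

{\rm (2)} The scheme $\XXX_{56}$ is projectively equivalent over $R$ to $\Theta=0$.

{\rm (3)} The surface $\XXX_{56}\otimes k$ is projectively equivalent to $Y\colon Q(z_1^2,\dots,z_4^2)=0$.
\end{lemma}

\begin{proof}
(1) We have $2\Phi=\varphi(u_1+v_1,u_2-v_2)+\varphi(u_1-v_1,u_2+v_2)$ and
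$8i\,\varphi(u)=(u_1+iu_2)^4+(\zeta(u_1-iu_2))^4$.

(2) Put $U:=\xi_1^2-\xi_2^2$ and $V:=2\xi_1\xi_2$, and let $U',V'$ be the same forms in $\eta$.
Since $UV'-U'V=2[\xi,\eta](\xi\cdot\eta)$, we have
\begin{equation}\label{eq:Theta}
2\Theta=V(aV-bU)-V'(aV'-bU')+a(UV'-U'V).
\end{equation}
The substitution $(y_1,y_4)=\xi+\eta$, $(y_2,y_3)=\xi-\eta$ gives
\begin{align*}
\Psi&=2U^2+V^2-2U'^2-V'^2+(V+V')\bigl(A(V-V')+B(U-U')\bigr)\\
&=2\bigl((U+V)(U-sV)-(U'+V')(U'-sV')+a(UV'-U'V)\bigr).
\end{align*}
Now replace $(\xi,\eta)$ by $(J\xi,iJ\eta)$, where $J\xi:=(\xi_1+\varepsilon\xi_2,\ \varepsilon\xi_1-\xi_2)$.
The determinant $-2\sqrt2\,\varepsilon$ of $J$ is a unit.
This replaces $(U,V)$ by $2\varepsilon(V-U,U+V)$ and $(U',V')$ by $-2\varepsilon(V'-U',U'+V')$.
The three terms in the last bracket become $8\varepsilon^2$ times the three terms of~\eqref{eq:Theta}, so $\Psi$ becomes $32\varepsilon^2\Theta$.

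(3) As $U\pm iV=(\xi_1\pm i\xi_2)^2$, the forms
$$
Z_1:=-(U+iV),\quad Z_2:=U-iV,\quad Z_3:=i(U'+iV'),\quad Z_4:=-i(U'-iV')
$$
are the squares of four independent linear forms.
By~\eqref{eq:Theta},
\begin{multline*}
-8\Theta=(a-ib)(Z_1^2+Z_3^2)+(a+ib)(Z_2^2+Z_4^2)\\
+2a\,(Z_1Z_2+Z_2Z_3+Z_3Z_4-Z_4Z_1).
\end{multline*}
Since $a^2+b^2=s^2$, we can choose square roots of $a-ib$ and $a+ib$ in $k$ with product $-s$.
Absorbing them into the $Z_j$, we obtain $Q$, because $2a/(-s)=c$.
\end{proof}

\subsection{Lines and automorphisms}
The matrix of $Q$ is $G=I+(c/2)\Lambda$, where
$$
\Lambda:=\begin{bmatrix}0&1&0&-1\\1&0&1&0\\0&1&0&1\\-1&0&1&0\end{bmatrix},\qquad \Lambda^2=2I.
$$
Hence
\begin{equation}\label{eq:inverse}
G^{-1}=\delta^{-1}\bigl(I-(c/2)\Lambda\bigr),\qquad\text{where}\quad \delta:=1-c^2/2=-2s=4-2c.
\end{equation}
The form $Q$ is invariant under
\begin{equation}\label{eq:sym}
Z\mapsto(Z_2,Z_3,Z_4,-Z_1)\qquad\text{and}\qquad Z\mapsto(Z_4,Z_3,Z_2,Z_1).
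\end{equation}

\begin{proposition}\label{prop:lines}
The surface $\XXX_{56}\otimes k$ is smooth and contains exactly $56$ lines.
\end{proposition}

\begin{proof}
The matrix $G$ is invertible, and its proper principal minors take the values $1$, $1-c^2/4=-b^2/2$ and $\delta$.
So Lemma~\ref{lem:even} applies to $Y$, and it suffices to show that $n_1=6$ and $n_2=4$.

The quadric meets each edge in two points, and the line through two of its points $Z,Z'$ lies on it if and only if $Z^TGZ'=0$.
For $Z=(1,\alpha,0,0)$ and $Z'=(0,0,1,\beta)$, where $\alpha,\beta$ are roots of $t^2+ct+1$, the condition is $\alpha=\beta$.
This gives two lines, and~\eqref{eq:sym} gives two more for a second pair of opposite edges.
For the third pair we have $Z=(1,0,\alpha,0)$ and $Z'=(0,1,0,\beta)$ with $\alpha^2=\beta^2=-1$.
The condition is $1+\alpha-\beta+\alpha\beta=0$, which again holds exactly when $\alpha=\beta$.
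Thus $n_1=6$.

The smooth conics on the quadric are its sections by the polar planes of the points $w$ with $Q(w)\ne0$.
The plane $Z_j=0$ is the polar of the $j$th column $g_j$ of $G^{-1}$.
It is tangent to the conic if and only if $w,g_j$ are independent and $Q$ is degenerate on their orthogonal complement, or equivalently on their span.
Since $Q(g_j)=1/\delta$ and $w^TGg_j=w_j$, degeneracy means
$$
Q(w)=\delta\,w_j^2.
$$
So the conics we seek correspond to the vectors $w=(1,\pm1,\pm1,\pm1)$ with $Q(w)=\delta$.
(Independence is automatic, since $g_j$ has a zero entry.)
As $w$ runs through these eight vectors, $(w_1w_2,w_2w_3,w_3w_4,-w_4w_1)$ runs through the quadruples of signs with product $-1$.
Hence $Q(w)$ takes each of the two distinct values $4\pm2c$ four times.
By~\eqref{eq:inverse} we obtain $n_2=4$.
\end{proof}

For the automorphisms we use the classical notion of apolar quadrics.
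The second assertion below was first obtained, by lattice theory, in~\cite{DIS}.

\begin{proposition}\label{prop:aut}
The surface $\XXX_{56}\otimes k$ has exactly $64$ projective automorphisms.
The surface $X_{56}\otimes\C$ is not projectively equivalent to its complex conjugate.
\end{proposition}

\begin{proof}
Put $f:=Q(z_1^2,\dots,z_4^2)$ and $\partial_j:=\partial/\partial z_j$.
Then
$$
\partial_j\partial_lf=4c\Lambda_{jl}\,z_jz_l\quad(j\ne l),\qquad
\partial_j^2f=2\sum_l(6I+c\Lambda)_{jl}\,z_l^2.
$$
The matrix $6I+c\Lambda$ is invertible, because $36-2c^2=8sa^2\ne0$.
Hence the quadratic forms in the $\partial_j$ that annihilate $f$ are the linear combinations of $\partial_1\partial_3$ and $\partial_2\partial_4$.
Up to scalars, these two are the only reducible members of their pencil.
Therefore every projective automorphism of $Y$ is given by a monomial matrix whose permutation preserves the partition $\{1,3\},\{2,4\}$.
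There are eight such permutations, and they all occur by~\eqref{eq:sym}.
A diagonal matrix preserves $Y$ exactly when its entries have equal squares, which gives eight projective transformations.
So the group has order $64$.

The same argument shows that an equivalence between the complex surface $Y$ and its conjugate would be monomial.
Under monomial maps, $c^2$ is an invariant: it is the square of any non-zero coefficient of a mixed term $z_j^2z_l^2$, divided by the coefficients of $z_j^4$ and $z_l^4$.
But $c^2=2+4\sqrt{-2}$ is not real.
\end{proof}

\subsection{The isomorphism}
Consider the matrices
\begin{align*}
M&:=\begin{bmatrix}
v_1&0&-u_1&0\\
-bv_2&v_2-v_1&bu_2&u_1-u_2\\
0&-au_2&v_1+v_2&bv_1\\
u_1+u_2&bu_1&0&-av_2
\end{bmatrix},\\[4pt]
N&:=\begin{bmatrix}
-\eta_1&0&\xi_1&0\\
\eta_2&b\eta_1-\eta_2&-\xi_2&\xi_2-b\xi_1\\
0&-a\xi_2&\eta_1+b\eta_2&\eta_1\\
\xi_1+b\xi_2&\xi_1&0&-a\eta_2
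\end{bmatrix}.
\end{align*}
They satisfy $M\,(\xi_1,\xi_2,\eta_1,\eta_2)^T=N\,(u_1,u_2,v_1,v_2)^T$.

\begin{proposition}\label{prop:isom}
We have $\det M=-a\Phi$ and $\det N=a\Theta$.
Consequently there is an isomorphism $\XXX_{48}\to\XXX_{56}$ over $R$ for which the two plane classes have intersection number $6$ on each geometric fiber.
\end{proposition}

\begin{proof}
Expand along the first row, and combine the two minors, which have two columns in common.
Expanding the result along its first column, we get
\begin{align*}
-\det M&=\begin{vmatrix}
-b[u,v]&v_2-v_1&u_1-u_2\\
v_1(v_1+v_2)&-au_2&bv_1\\
u_1(u_1+u_2)&bu_1&-av_2
\end{vmatrix}\\
&=a\bigl(\varphi(u)-\varphi(v)\bigr)+b[u,v]\,(b^2u_1v_1-a^2u_2v_2)\\
&\qquad+bu_1v_1\bigl\{(v_1+v_2)(u_1-u_2)+(u_1+u_2)(v_2-v_1)\bigr\},\\[4pt]
\det N&=\begin{vmatrix}
[\xi,\eta]&b\eta_1-\eta_2&\xi_2-b\xi_1\\
\eta_1(\eta_1+b\eta_2)&-a\xi_2&\eta_1\\
\xi_1(\xi_1+b\xi_2)&\xi_1&-a\eta_2
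\end{vmatrix}\\
&=a\bigl(\theta(\xi)-\theta(\eta)\bigr)+[\xi,\eta]\,(a^2\xi_2\eta_2-\xi_1\eta_1)\\
&\qquad+\xi_1\eta_1\bigl\{(\eta_1+b\eta_2)(\xi_2-b\xi_1)-(\xi_1+b\xi_2)(\eta_2-b\eta_1)\bigr\}.
\end{align*}
The expressions in braces equal $2[u,v]$ and $-(1+b^2)[\xi,\eta]$.
The two formulas now follow from $2+b^2=-a^2$ and $ab=3$.
The scheme $\XXX_{48}$ is smooth over $R$, and so is $\XXX_{56}$ by Proposition~\ref{prop:lines}.
We conclude by Lemmas~\ref{lem:det} and~\ref{lem:coord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:384}]
Apply Proposition~\ref{prop:isom} to the inclusion $R\to\C$ and to its complex conjugate.
We obtain two classes in $\HHH$, whose quartic models are $X_{56}\otimes\C$ and its conjugate.
By Proposition~\ref{prop:aut} they lie in different $\Gamma$-orbits.
By Proposition~\ref{prop:bound} these two orbits exhaust $\HHH$, and $|\HHH|=384$.
All the models have $56$ lines by Proposition~\ref{prop:lines}.
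\end{proof}

\section{Fields of definition and reductions}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fields $\Q(\zeta)$ and $\kappa_P$ are $R$-algebras.
So Propositions~\ref{prop:lines}, \ref{prop:aut} and~\ref{prop:isom} give everything except the fields of definition of the lines.

Let $\gamma$ be an automorphism of $\C$ over $\Q(\zeta)$.
It fixes the $48$ lines of Section~\ref{sec:Fermat}, and hence acts trivially on $S_X$ by Lemma~\ref{lem:basis}.
Since the isomorphism $X_{48}\to X_{56}$ is defined over $\Q(\zeta)$, every line $\lambda$ on $X_{56}\otimes\C$ satisfies $\intf{\lambda,\gamma(\lambda)}=\intf{\lambda,\lambda}=-2$.
Therefore $\gamma(\lambda)=\lambda$ for all $\gamma$, and $\lambda$ is defined over $\Q(\zeta)$.

Each of these $56$ lines extends to a line over the discrete valuation ring $\Z[\zeta]_P$, and thus reduces to a line on $\XXX_{56}\otimes\kappa_P$ defined over $\kappa_P$.
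As $\XXX_{56}$ is smooth over $R$, reduction preserves intersection numbers.
Two lines coincide exactly when their intersection number is negative, so the $56$ reductions are distinct.
By Proposition~\ref{prop:lines}, they are all the lines of $X_{56}\otimes\bar\kappa_P$.
\end{proof}

\end{document}
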